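\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf Lifetime of interacting quintessence dark energy models in Lyra manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study analytically the future of a quintessence field which exchanges energy with a viscous Chaplygin, polytropic or Van der Waals gas in Lyra manifold. Numerical work suggested that these models settle to a constant expansion rate. We prove that, if the interaction contains the term $3bH\rho_Q$ with $b>0$, every solution with an increasing field ends in finite time, whatever the positive potential. For varying $\Lambda$ every solution does. At weak coupling the lifetime is asymptotic to $(1-\ln 2)/(3gb)$ e-folds, where $g$ is fixed by the tail of the potential and equals one for an exponential. A law with the same constant holds for Ratra--Peebles quintessence and dust in general relativity. We also give a modified interaction for which convergence to de Sitter expansion can be proved.\\\\
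\noindent {\bf Keywords:} Dark Energy, Cosmology, Lyra Geometry.
\end{abstract}

\section{Introduction}
Distant supernovae show that the expansion of the universe is accelerating \cite{SN}. A simple dynamical explanation is quintessence, a scalar field rolling down a potential \cite{RP,SWZ}. The field may exchange energy with dark matter, which could ease the coincidence problem \cite{ZPC}, and one of the most common exchange rates is proportional to $H$ times the dark energy density \cite{Wang}. Bulk viscosity is a further ingredient, able to support a de Sitter phase by itself \cite{Murphy}. Lyra geometry \cite{Lyra} adds a displacement field to the gravitational equations.

Khurshudyan, Sadeghi, Myrzakulov, Pasqua and Farahani \cite{K} combined these ideas in six models. From numerical solutions at selected parameter values, they concluded that $H$ tends to a constant and the equation of state (EoS) parameters tend to $-1$. They then used the late-time sign of the squared sound speed to select the best models. Later studies of interacting quintessence in Lyra manifold examined the critical points of related systems \cite{L1,L2}.

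In general relativity, phase space results \cite{BL} and asymptotic theorems \cite{Leon} are available for exchange rates which carry a factor $\dot\phi$. Without this factor the field equation is singular at $\dot\phi=0$. The closest earlier result known to us is that of P\'erez, Nucamendi and De Arcia \cite{PNA}. For dust, an exponential potential and an exchange rate linear in $H\rho$ and $H\dot\phi^2$, they pointed out that trajectories may start or end on this singular line.

Here we show that, for a rate proportional to $H\rho_Q$, a finite lifetime is unavoidable in a large class of models, and we compute its leading term exactly. In particular, the late-time regime reported in \cite{K} can only be a transient when $b>0$. The mechanism is a slow passage through a fold, which is classical in singular perturbation theory \cite{KS}. Our treatment of the uncoupled field is in the spirit of Rendall's justification of slow roll \cite{Rendall}. All the estimates that we need are proved below.

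Sections 2 and 3 present the models and their field equations. In Section 4, we prove that the lifetime is finite for arbitrary coupling. In Section 5, we compute it for weak coupling. In Section 6, we treat a regular interaction. Section 7 applies the results to the six models, and Section 8 concludes.

\section{The models}
We use units with $8\pi G=1$. The field is canonical, with
\begin{equation}
\rho_Q=\tfrac12\dot\phi^2+V(\phi),\qquad P_Q=\tfrac12\dot\phi^2-V(\phi),
\end{equation}
where $V$ is positive and $C^2$ on $\phi>0$. The second component has density $\rho$ and pressure $P=p(\rho)-3\xi H$, with constant $\xi\ge0$. The interaction of \cite{K} is
\begin{equation}\label{Q}
Q=3bH\rho_Q+\gamma(\rho-\rho_Q)\frac{\dot\phi}{\phi},\qquad b,\gamma\ge0 .
\end{equation}
It has a pole at $\phi=0$, and we work on the side $\phi>0$. We treat constant and varying $\Lambda$ together by writing
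\begin{equation}
\Lambda=\Lambda_c+\eta H^2\phi^{-2}+\delta V(\phi),\qquad \Lambda_c,\eta,\delta\ge0 .
\end{equation}
The modified Chaplygin, polytropic and Van der Waals gases have, respectively,
\begin{equation}
p=A\rho-\frac{B}{\rho^{\alpha}},\qquad p=K\rho^{1+1/n},\qquad p=\frac{A\rho}{B-\rho}-B\rho^2 ,
\end{equation}
with positive constants. Models 1--3 of \cite{K} use these gases with $\eta=\delta=0$. Models 4--6 use them with $\Lambda_c=0$ and $\eta=1$. All six have $\xi>0$ and $V=V_0e^{-\phi}$.

We need only the following properties of $h(\rho)=\rho+p(\rho)$, which we assume throughout.

\medskip
\noindent{\bf (F)} The function $h$ is $C^1$ on an interval $I=(0,\bar\rho)$, $\bar\rho\le\infty$. The ratio $h/\sqrt\rho$ has positive derivative and tends to $+\infty$ as $\rho\to\bar\rho$. For small $\rho$ we have $h\le c\rho$, with a constant $c>0$.

\medskip
Dust and the first two gases satisfy (F) with $\bar\rho=\infty$. For the Van der Waals gas we take $\bar\rho=B$ and put $x=\rho/B$. Then
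\begin{equation}
2\sqrt\rho\,\frac{d}{d\rho}\frac{h}{\sqrt\rho}
=1-3B^2x+\frac AB\,\frac{1+x}{(1-x)^2}>1-3B^2x+\frac AB(1+3x).
\end{equation}
So (F) holds if $3B^2\le1+4A/B$. Both best fits of \cite{K}, $(A,B)=(1.5,1.2)$ and $(1.2,1.1)$, satisfy this condition.

\section{The field equations}
Let $\beta(t)$ be the displacement field and let $D=\rho+P=h(\rho)-3\xi H$. For a flat FRW metric the equations of \cite{K} are
\begin{align}
3H^2&=\rho+\rho_Q+\Lambda+\beta^2,\label{F}\\
2\dot H&=-(D+\dot\phi^2+2\beta^2),\label{Ray}\\
\dot\rho&=-3HD+Q,\label{rho}\\
\dot\rho_Q&=-3H\dot\phi^2-Q.\label{rhoQ}
\end{align}
The viscous term in Eq.~(\ref{rho}) is $9\xi H^2$, as the pressure requires; it is printed as $9\xi H$ in the expanded equations of \cite{K}. Differentiating Eq.~(\ref{F}) gives
\begin{equation}\label{LB}
\frac{d}{dt}(\Lambda+\beta^2)=-6H\beta^2 .
\end{equation}

By a solution we mean an expanding one with real fields. Thus $H>0$, $\phi>0$, $\rho\in I$ and $\beta^2\ge0$, and the functions $H,\rho,\phi,\dot\phi^2$ are $C^1$. A subscript $0$ on these variables marks initial values. A prime denotes $d/dN$, where $N=\ln(a/a_0)$, and $V_\phi=dV/d\phi$. Eq.~(\ref{F}) implies $|\phi'|\le\sqrt6$ and $3H^2\ge V$.

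Where $\dot\phi\ne0$, Eq.~(\ref{rhoQ}) becomes
\begin{equation}\label{KG}
\ddot\phi+3H\dot\phi+V_\phi=-Q/\dot\phi .
\end{equation}
We call Eqs.~(\ref{Ray}), (\ref{rho}) and (\ref{KG}) the evolution system, with $\beta^2$ defined by Eq.~(\ref{F}). It is a locally Lipschitz system for $(\phi,\dot\phi,\rho,H)$. When we construct solutions from it, the sign of $\beta^2$ has to be checked.

Eq.~(\ref{rhoQ}) can also be written as
\begin{equation}\label{kin}
\tfrac12\frac{d}{dt}\dot\phi^2=-3H\dot\phi^2-V_\phi\dot\phi-Q .
\end{equation}
For the interaction (\ref{Q}), the right side equals $-3bHV$ at $\dot\phi=0$. If $b>0$, no solution can be continued beyond such a point, because $\dot\phi^2$ would become negative. Hence $\dot\phi$ keeps one sign.

Finally, let $\rho_t=\rho+\rho_Q$ and $P_t=P+P_Q$. The EoS parameters are $\omega_Q=P_Q/\rho_Q$ and $\omega_{tot}=P_t/\rho_t$. Along a solution, the squared sound speed of the mixture is $C_s^2=\dot P_t/\dot\rho_t$. With $E=\rho_t+P_t=D+\dot\phi^2$ we have $\rho_t'=-3E$, and so, where $E>0$,
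\begin{equation}\label{Cs}
1+C_s^2=-\tfrac13(\ln E)' .
\end{equation}

\section{Case of arbitrary coupling}
The first term of $Q$ drains the field at a fixed rate per e-fold. The potential energy can decrease only if the field moves, and the drain limits how far it can move. This leads to the following result.

\begin{theorem}\label{T1}
Let $Q$ be given by Eq.~(\ref{Q}), with $b>0$ and $\gamma\ge0$. Assume that $\xi>0$, or $\Lambda_c>0$, or
\begin{equation}\label{tail}
\limsup_{\phi\to\infty}\ \phi^{-\gamma}e^{\sqrt{12b}\,\phi}\,V(\phi)=\infty .
\end{equation}
(a) Every solution with $\dot\phi>0$ ends after a finite time and a finite number of e-folds.\\
(b) The same holds for $\dot\phi<0$, unless $\phi$ decreases to the pole $\phi=0$. This exception cannot occur if $\eta>0$.
\end{theorem}

\subsection{Increasing field}
For $\dot\phi>0$, Eqs.~(\ref{Q}) and (\ref{rhoQ}) give
\begin{equation}\label{drain}
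(\ln\rho_Q)'\le-\frac{3\dot\phi^2}{\rho_Q}-3b+\gamma\frac{\phi'}{\phi},
\qquad
\rho_Q\le\rho_{Q0}\Big(\frac{\phi}{\phi_0}\Big)^{\gamma}e^{-3bN}.
\end{equation}
It is enough to show that $\phi$ is bounded. Indeed, we then have $\rho_Q\ge V\ge V_m>0$, so Eq.~(\ref{drain}) bounds $N$, and $3H^2\ge V_m$ bounds $t$.

Suppose first that $\xi>0$. Since $3H\ge\sqrt{3\rho_t}$, for small $\rho_t$ we have
\begin{equation}
\rho_t'\ge3\xi\sqrt{3\rho_t}-3(c+2)\rho_t>0 .
\end{equation}
Thus $\rho_t$ has a positive lower bound, and $H\ge H_m>0$. If $\Lambda_c>0$, such a bound on $H$ is immediate. Using $\phi\le\phi_0+\sqrt6N$ in Eq.~(\ref{drain}), we find
\begin{equation}
\phi'\le\frac{\sqrt{2\rho_Q}}{H_m}\le\frac{\sqrt{2\rho_{Q0}}}{H_m}\Big(1+\frac{\sqrt6N}{\phi_0}\Big)^{\gamma/2}e^{-3bN/2}.
\end{equation}
The right side is integrable, so $\phi$ is bounded.

Suppose instead that Eq.~(\ref{tail}) holds. Since $\rho_Q\le3H^2$,
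\begin{equation}
\frac{3\dot\phi^2}{\rho_Q}+3b\ge\phi'^2+3b\ge\sqrt{12b}\,\phi' .
\end{equation}
By Eq.~(\ref{drain}), the quantity $\rho_Q\,\phi^{-\gamma}e^{\sqrt{12b}\phi}$ does not increase. As $V\le\rho_Q$, the field is again bounded. This proves (a).

The number 12 in Eq.~(\ref{tail}) cannot be increased. To see this, take dust with $\xi=\Lambda=\beta=\gamma=0$ and $b<1/2$. The relations $\dot\phi^2=b\rho_Q$, $\rho=b\rho_Q/(1-2b)$ and $\rho_Q\propto a^{-6b}$ define an eternal solution for $V=V_0e^{-\lambda\phi}$ with $\lambda^2=12b(1-b)/(1-2b)$. Here $\lambda^2/b\to12$ as $b\to0$.

\subsection{Decreasing field}
Suppose that $\dot\phi<0$ and $\phi\ge\phi_m>0$. Then $V$ is bounded above, $V\ge V_m>0$, and
\begin{equation}\label{down}
\rho_Q'=-3\dot\phi^2-3b\rho_Q+\gamma(\rho-\rho_Q)\frac{|\phi'|}{\phi}.
\end{equation}
We first show that $\rho$ is bounded, which needs proof only if $\bar\rho=\infty$. By Eq.~(\ref{LB}), $3H^2\le\rho_t+{\rm const}$. Choose $\rho_1$ with $h>0$ on $[\rho_1,\infty)$, and put $M=\rho_Q+\max(\rho,\rho_1)$.

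If $\rho\le\rho_1$ and $M>2\rho_1$, then $\rho_Q>\rho$, and Eq.~(\ref{down}) gives $\rho_Q'<0$. If $\rho\ge\rho_1$, then either $\rho\ge\rho_t/2$ or $\dot\phi^2\ge\rho_t-2V$. In both cases (F) gives $h+\dot\phi^2>3\xi H$ for large $\rho_t$, so $\rho_t'<0$. Thus $M$ decreases whenever it is large, and $\rho$ is bounded.

Integrating Eq.~(\ref{down}), we obtain
\begin{equation}
3bV_mN\le\rho_{Q0}+\gamma\,(\sup\rho)\ln(\phi_0/\phi_m).
\end{equation}
Hence $N$ and $t$ are bounded. If $\eta>0$, Eq.~(\ref{F}) forces $\phi^2>\eta/3$, so a bound $\phi_m$ always exists. This proves (b).

\section{The case of weak coupling}
We now compute the lifetime. Let
\begin{equation}
\lambda=-\frac{V_\phi}{V},\qquad \Gamma=\frac{VV_{\phi\phi}}{V_\phi^2},
\end{equation}
where $\Gamma$ is the tracker parameter of \cite{SWZ}. From here on we assume the following.

\medskip
\noindent{\bf (V)} $V_\phi<0$ everywhere. As $\phi\to\infty$, we have $V\to0$, $\lambda$ is bounded, and $\Gamma\to\Gamma_\infty\in[1,\infty)$.

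\medskip
Exponentials have $\Gamma_\infty=1$, and $V\propto\phi^{-m}$ has $\Gamma_\infty=1+1/m$. We consider two cases:
\begin{itemize}
\item Case I: $\xi>0$ or $\Lambda_c>0$. We set $g=2\Gamma_\infty-1$.
\item Case II: the fluid is dust, $\xi=\Lambda=0$ and $\Gamma_\infty>1$. We set $g=2\Gamma_\infty-2$.
\end{itemize}
We call initial data \emph{admissible} if $\dot\phi_0>0$, $D_0>0$ and $\beta_0^2\ge0$. This means that the field rolls downhill and the fluid strictly obeys the null energy condition.

\begin{theorem}\label{T2}
In Case I or II, fix admissible data and a constant $C$. Let $Q$ be given by Eq.~(\ref{Q}), with $0\le\gamma\le Cb$. For all small $b>0$, the field $\beta$ stays real and $H$ decreases until $\dot\phi$ reaches zero, after $N_*$ e-folds. Moreover,
\begin{equation}\label{law}
\lim_{b\to0}\,bN_*=\frac{1-\ln2}{3g}.
\end{equation}
For fixed $\tau\in(0,1-\ln2)$, at $N=\tau/(3gb)$ we have
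\begin{equation}\label{profile}
\lim_{b\to0}\frac{1+\omega_Q}{b}=\frac{r}{1-r},\qquad\text{where}\quad \tau=2(1-r)+\ln r,\quad \tfrac12<r<1 .
\end{equation}
The mean of $C_s^2$ with respect to $N$, between any two such values of $\tau$, tends to $-1$.
\end{theorem}

\subsection{An invariant region}
\begin{lemma}\label{L1}
Consider the evolution system with admissible data, on an interval where $\dot\phi>0$. Then $\beta^2\ge0$ for as long as $D>0$. If also $Q\ge0$ for as long as $D>0$, then $D>0$ throughout and $H$ decreases. In that case the evolution can stop at a finite time only through $\dot\phi\to0$.
\end{lemma}

\begin{proof}
Eqs.~(\ref{Ray}), (\ref{rho}) and (\ref{LB}) give
\begin{align}
\frac{d\beta^2}{dt}+\Big(6-\frac{2\eta}{\phi^2}\Big)H\beta^2
&=\frac{\eta H}{\phi^2}(D+\dot\phi^2)+\Big(\frac{2\eta H^2}{\phi^3}-\delta V_\phi\Big)\dot\phi,\\
\dot D+3Hh_\rho D&=h_\rho Q+\tfrac32\xi\,(D+\dot\phi^2+2\beta^2).
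\end{align}
While $D>0$, the first right side is nonnegative, so $\beta^2\ge0$. Also $h>0$ there, and (F) gives $h_\rho>h/(2\rho)>0$. If $Q\ge0$, the second right side is then nonnegative, so $D$ has no first zero. Eq.~(\ref{Ray}) now gives $\dot H<0$.

It follows that $\rho$, $\dot\phi$ and $Q$ are bounded. On a bounded time interval, $\phi$ is bounded and $3H^2\ge V$ stays away from zero. By Eq.~(\ref{rho}), we have $\dot\rho\ge-3cH\rho$ for small $\rho$, and $\dot\rho<0$ near a finite $\bar\rho$. So $\rho$ stays in a compact subset of $I$. Eq.~(\ref{kin}) shows that $\dot\phi^2$ has a limit at a finite endpoint. The evolution continues unless this limit is zero.
\end{proof}

Next we measure the distance from slow roll by a number $y\in[0,1)$, defined as
\begin{equation}
y=1-\bar H^2/H^2 ,
\end{equation}
with $\bar H$ chosen as follows. We work under the hypotheses of Lemma \ref{L1}.

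In Case I, the function $h/\sqrt\rho-\xi\sqrt{3(1+\Lambda_c/\rho)}$ is strictly increasing. So it is positive exactly for $\rho>\rho_*$, for some $\rho_*\ge0$. If $\xi>0$ then $\rho_*>0$. We take
\begin{equation}
\bar H=H_*=\sqrt{(\rho_*+\Lambda_c)/3}>0 .
\end{equation}
Note that $h(\rho)\to3\xi H_*$ as $\rho\downarrow\rho_*$. The inequalities $D>0$ and $3H^2\ge\rho+\Lambda_c$ imply $\rho>\rho_*$. Therefore all four terms in
\begin{equation}\label{sum}
3(H^2-H_*^2)=(\rho-\rho_*)+\rho_Q+\beta^2+(\Lambda-\Lambda_c)
\end{equation}
are nonnegative. Since $H$ decreases, so does $y$. Moreover $0<D\le h(\rho)-3\xi H_*$, so $D$, $\dot\phi$ and $\beta$ all tend to zero with $y$.

In Case II we take $\bar H^2=V/3$. Then $3H^2y=\rho+\frac12\dot\phi^2+\beta^2$, which gives $\phi'^2\le6y$ and $3y\le-2H'/H\le6y$. Hence
\begin{equation}\label{y}
y'=(1-y)\Big(\lambda\phi'+\frac{2H'}{H}\Big)\le(1-y)\big(\lambda\sqrt{6y}-3y\big).
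\end{equation}
Here $\lambda\to0$ as $\phi\to\infty$, because $d(1/\lambda)/d\phi=\Gamma-1$. Once $\lambda^2\le2y_1/3$, we have $y'\le-y_1(1-y)$ whenever $y\ge y_1$.

In both cases we have shown the following property.

\medskip
\noindent{\bf (P)} The quantities $\phi'$ and $H'/H$ tend to zero with $y$, uniformly. For any $y_1>0$, the bound $y\le y_1$ persists once it holds with $\phi$ large enough.

\subsection{The reference model}
Define the slow-roll ratio $R=-3H\dot\phi/V_\phi$. From Eq.~(\ref{KG}),
\begin{equation}\label{R}
R'=3-3R+\Big(\frac{H'}{H}+\lambda\Gamma\phi'\Big)R+\frac{3Q}{\dot\phi V_\phi}.
\end{equation}

\begin{lemma}\label{L2}
In Case I or II, let $Q=3\kappa H\dot\phi^2$ with $\kappa\ge0$. For admissible data the solution exists for all future times, with $\dot\phi>0$ and $D>0$. It satisfies $\phi\to\infty$, $y\to0$ and $R\to1/(1+\kappa)$.
\end{lemma}

\begin{proof}
The equation $\ddot\phi+3(1+\kappa)H\dot\phi=-V_\phi>0$ keeps $\dot\phi$ positive, so Lemma \ref{L1} gives global existence. If $\phi$ were bounded, this equation and $H\le H_0$ would give $\liminf\dot\phi>0$, a contradiction. Thus $\phi\to\infty$. Since $\phi'\le\sqrt6$, also $N\to\infty$.

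In Case II, $y\to0$ now follows from Eq.~(\ref{y}). In Case I, $H$ decreases to some $H_\infty\ge H_*$. By Eq.~(\ref{Ray}), $D$, $\dot\phi$ and $\beta$ tend to zero along a sequence of times going to infinity. Along it, $\rho\to\rho_\infty=3H_\infty^2-\Lambda_c$ and $h(\rho)\to\xi\sqrt{3(\rho_\infty+\Lambda_c)}$. This excludes $\rho_\infty>\rho_*$, so $H_\infty=H_*$ and $y\to0$.

By (P), Eq.~(\ref{R}) reads $R'=3-3(1+\kappa+o(1))R$, which gives the last limit.
\end{proof}

\subsection{Reduction to two variables}
We return to the interaction (\ref{Q}) and define
\begin{equation}
X=\frac{9b\bar H^2V}{V_\phi^2}.
\end{equation}
We insert Eq.~(\ref{Q}) in Eq.~(\ref{R}), and differentiate $X$ using $\phi'=-RV_\phi/(3H^2)$. The result is the exact system
\begin{equation}\label{plane}
R'=3\Big[1-(1+e_1)R-(1+e_2)\frac XR-e_3X\Big],\qquad X'=3gb\,(1+e_4)R,
\end{equation}
where
\begin{equation}
\begin{aligned}
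e_1&=\frac b2-\frac13\Big(\frac{H'}{H}+\lambda\Gamma\phi'\Big), &
e_2&=\frac{y}{1-y},\\
e_3&=\frac{\gamma\lambda(\rho-\rho_Q)}{9b\bar H^2\phi}, &
1+e_4&=(1-y)\Big(1+\frac{2(\Gamma-\Gamma_\infty)}{g}\Big).
\end{aligned}
\end{equation}
Since $|\rho-\rho_Q|\le3H^2$, we have $|e_3|\le C\lambda/[3(1-y)\phi]$.

Fix $0<\nu<1/10$ and put $\epsilon=\nu^2/8$. By (P) and (V), we can choose $y_1$ and $\Phi\ge C$ with two properties. First, the conditions $y\le y_1$ and $\phi\ge\Phi$ persist. Second, for small $b$ they imply
\begin{equation}\label{small}
|e_j|\le\epsilon\quad(j=1,\dots,4),\qquad |\lambda\Gamma\phi'|\le\epsilon .
\end{equation}

By Lemma \ref{L2} with $\kappa=0$, the uncoupled solution satisfies $y<y_1$, $\phi>\Phi$ and $|R-1|<\nu/2$ at some $N_1$. On $[0,N_1]$ it stays in a compact subset of $\{\dot\phi>0,\ D>0\}$. By continuous dependence on $(b,\gamma)$, the coupled solution has the same properties for small $b$. It has $\beta^2\ge0$ there by the first part of Lemma \ref{L1}, and $X(N_1)=O(b)$.

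After $N_1$, for as long as $D>0$ and $\dot\phi>0$,
\begin{equation}
\frac QH\ge\Big(3b-\gamma\frac{\phi'}{\phi}\Big)\rho_Q\ge(3-\sqrt6)\,b\rho_Q>0 .
\end{equation}
Hence Lemma \ref{L1} and Eq.~(\ref{small}) apply until the solution ends. In particular $X$ increases. On a bounded range of $N$, the field is bounded and $3H^2\ge V$, so $t$ is bounded too. Therefore the solution continues as long as $R$ stays away from zero.

\subsection{The slow stage}
For $X\le1/4$ let $r(X)=\frac12(1+\sqrt{1-4X})$, so that
\begin{equation}
f:=1-R-\frac XR=-\frac{(R-r)(R-1+r)}{R}.
\end{equation}
Suppose that $X\le\frac14-\nu^2$. At $R=r\pm\nu$ we have $\frac12\le R\le1.1$ and $R-1+r\ge\nu$, so $\mp f\ge\nu^2/2$. The error terms in the bracket of Eq.~(\ref{plane}) add up to at most $2\epsilon=\nu^2/4$. Thus $\mp R'\ge3\nu^2/4$ on these two curves, whereas $dr(X)/dN=O(b/\nu)$. For small $b$ the solution therefore stays in the band
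\begin{equation}\label{band}
|R-r(X)|\le\nu
\end{equation}
from $N_1$ until $X=\frac14-\nu^2$. Call this moment $N_2$. It is reached because $R\ge\frac12$ in the band.

In the band, $3gb\,dN=(1+O(\nu))\,dX/r(X)$. Substituting $X=r(1-r)$ and integrating, we find
\begin{equation}\label{clock}
3gbN=2(1-r)+\ln r+O(\nu)+o(1),\qquad r=r(X).
\end{equation}
Here $O(\nu)$ is uniform in $b$, and $o(1)$ refers to $b\to0$ at fixed $\nu$. At $N_2$ we have $r=\frac12+\nu$, so
\begin{equation}\label{N2}
3gbN_2=1-\ln2+O(\nu)+o(1).
\end{equation}

\subsection{The final stage}
For $0<R\le2$ we have $|e_3X|\le2\epsilon X/R$. Since $e_2\ge0$, it follows that
\begin{equation}\label{fall}
R'\le3\Big[1-(1-2\epsilon)\Big(R+\frac XR\Big)\Big].
\end{equation}
This is negative at $R=2$, so $R\le2$ after $N_2$.

While $R\ge\frac14$ we have $X'\ge gb/2$. Hence, within $4\nu^2/(gb)$ e-folds after $N_2$, we reach either $R\le\frac14$ or $X\ge\frac14+\nu^2$. In the first case, $X>0.24$ gives $R+X/R\ge1.21$. In the second, $R+X/R\ge2\sqrt X\ge1+\nu^2$. In both cases Eq.~(\ref{fall}) gives $R'\le-\nu^2$, and the condition reached persists. So $R$ falls to zero within a further $2/\nu^2$ e-folds, and
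\begin{equation}
0\le3gb\,(N_*-N_2)\le12\nu^2+6gb/\nu^2 .
\end{equation}
We combine this with Eq.~(\ref{N2}), let $b\to0$, and then let $\nu\to0$. This proves Eq.~(\ref{law}).

\subsection{Cosmological parameters}
The function $2(1-r)+\ln r$ is strictly decreasing on $[\frac12,1]$. Since $\nu$ is arbitrary, Eqs.~(\ref{band}) and (\ref{clock}) show that, at $N=\tau/(3gb)$, we have $R\to r$ and $X\to r(1-r)$, with $r$ as in Eq.~(\ref{profile}). Also $y\to0$. The identities
\begin{equation}
\frac{\dot\phi^2}{V}=\frac{b(1-y)R^2}{X},\qquad 1+\omega_Q=\frac{\dot\phi^2}{V+\dot\phi^2/2}
\end{equation}
then give Eq.~(\ref{profile}).

In the band, $E$ is bounded above and $E\ge\dot\phi^2\ge V_\phi^2/(36H_0^2)$. By Eq.~(\ref{small}), $|(\ln|V_\phi|)'|=|\lambda\Gamma\phi'|\le\epsilon$. Hence $|\ln E|\le2\epsilon N+c_\nu$, with $c_\nu$ independent of $b$. We integrate Eq.~(\ref{Cs}) between two fixed values of $\tau$. The mean of $1+C_s^2$ is $O(\epsilon)+o(1)$, and so it tends to zero. This completes the proof of Theorem \ref{T2}.

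At the final time $t_*$, both $H$ and $\dot H$ are finite, while Eq.~(\ref{kin}) gives $\dot\phi^2\sim6bHV\,(t_*-t)$. The curvature is therefore bounded. What fails is the description of dark energy by a real canonical field with this interaction.

\section{The case of a regular interaction}
The obstruction disappears if the first term of $Q$ vanishes for a field at rest. We replace $\rho_Q$ by $\rho_Q+P_Q$ in that term:
\begin{equation}\label{Qreg}
Q=3bH\dot\phi^2+\gamma(\rho-\rho_Q)\frac{\dot\phi}{\phi}.
\end{equation}
Friction terms of this type were used in \cite{MNP,PNA}. For $b=0$, Eq.~(\ref{Qreg}) is the original interaction.

\begin{theorem}\label{T3}
Let $\xi>0$, and let $Q$ be given by Eq.~(\ref{Qreg}) with any $b\ge0$. Fix admissible data and $0<\theta<1$. There is $\gamma_0>0$ such that, for $0\le\gamma\le\gamma_0$, the solution exists for all future times with real $\beta$. The Hubble parameter decreases to a positive limit, and $\omega_Q,\omega_{tot}\to-1$.

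If $\gamma=0$, then $\phi\to\infty$ and $H\to H_*$. If $\gamma>0$, then $(\phi,\rho,H)$ converges to a finite solution of
\begin{equation}\label{dS}
h(\rho)=3\xi H,\qquad 3H^2=\rho+V+\Lambda,\qquad -\phi V_\phi=\gamma(\rho-V).
\end{equation}
In both cases $\limsup_{N\to\infty}N^{-1}\int_0^NC_s^2\,dN\le-1+4\theta/3$.
\end{theorem}

\begin{proof}
Put $k=3(1+b)$, $\mu=(k-\theta)H_*$ and
\begin{equation}
G=-V_\phi-\gamma\,\frac{\rho-\rho_Q}{\phi},\qquad Z=G-\mu\dot\phi .
\end{equation}
The field equation is $\ddot\phi=G-kH\dot\phi$. For $\gamma=0$, Lemma \ref{L2} with $\kappa=b$ gives $H\to H_*$, $\phi\to\infty$ and $Z/G\to\theta/k$. Also $V_{\phi\phi}=\Gamma\lambda^2V\to0$. So there is a time at which
\begin{equation}
Z>0,\qquad 3(H^2-H_*^2)<\rho_*/2,\qquad k(H-H_*)<\theta H_*,
\end{equation}
and $V_{\phi\phi}<\mu\theta H_*/2$ for the current and all larger values of $\phi$. As in Section 5.3, the same holds for small $\gamma$, with $\dot\phi>0$, $D>0$ and $\beta^2\ge0$ up to that time.

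Afterwards, while $\dot\phi>0$ and $D>0$, the rate $H$ decreases, and Eq.~(\ref{sum}) gives $\rho-\rho_Q>\rho_*/2$. Thus $Q\ge0$ and Lemma \ref{L1} applies. Moreover,
\begin{equation}
\dot\rho-\dot\rho_Q=-3HD+3H\dot\phi^2+2Q\le c_1\dot\phi ,
\end{equation}
with $c_1$ independent of $\gamma\le1$. Hence $\dot G\ge-(V_{\phi\phi}+\gamma c_1/\phi_0)\dot\phi$, and for small $\gamma$,
\begin{equation}
\dot Z+\mu Z=\dot G+\mu(kH-\mu)\dot\phi\ge\Big(\mu\theta H_*-V_{\phi\phi}-\frac{\gamma c_1}{\phi_0}\Big)\dot\phi\ge0 .
\end{equation}
So $Z$ stays positive, and $\ddot\phi=Z-(kH-\mu)\dot\phi\ge-2\theta H\dot\phi$. It follows that $\dot\phi\ge c_2e^{-2\theta N}$ with $c_2>0$, and the solution is global. Since $E\ge\dot\phi^2$, Eq.~(\ref{Cs}) gives the bound on the mean of $C_s^2$.

For $\gamma=0$, the remaining claims follow from Lemma \ref{L2}, Eq.~(\ref{sum}) and $\dot\phi^2/V=R^2\lambda^2V/(9H^2)\to0$.

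For $\gamma>0$, the inequality $G>0$ gives $-\phi V_\phi>\gamma\rho_*/2$. This cannot hold for all large $\phi$, because $V_\phi$ is integrable at infinity. Hence $\phi$ converges. We also have $H\ge H_*$ and $\rho\ge\rho_*$, and $\rho$ stays away from $\bar\rho$ as in Lemma \ref{L1}. So the solution remains in a compact set, on which the system is now regular.

The nonnegative functions $D$, $\dot\phi^2$ and $\beta^2$ are integrable by Eq.~(\ref{Ray}) and have bounded derivatives. They therefore tend to zero. Then $\rho$ converges by Eq.~(\ref{F}), and so does $G$. The limit of $G$ is zero, since $\dot\phi\to0$. This proves Eq.~(\ref{dS}) and the limits of the EoS parameters.
\end{proof}

\section{Consequences for the six models}
All six models of \cite{K} belong to Case I with $g=1$. The table collects their futures for the original interaction (\ref{Q}). The last two rows refer to admissible data.

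\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Couplings & Models 1--3 & Models 4--6\\ \hline
$b>0$, $\dot\phi>0$ & finite lifetime & finite lifetime\\ \hline
$b>0$, $\dot\phi<0$ & finite unless $\phi\to0$ & finite lifetime\\ \hline
$b\to0$, $\gamma=O(b)$ & $N_*\sim(1-\ln2)/(3b)$ & $N_*\sim(1-\ln2)/(3b)$\\ \hline
$b=0$, $\gamma$ small & de Sitter future & de Sitter future\\ \hline
\end{tabular}
\end{center}

Thus, for admissible data and small $\gamma$, a model expands forever if and only if $b=0$. The leading lifetime does not depend on the gas, the viscosity, the form of $\Lambda$, the displacement field or the initial data. For $b=0.01$, the value fitted in \cite{K} for four of the models, the leading term is about ten e-folds. We do not estimate the correction at that finite value of $b$.

At weak coupling, the mean of $C_s^2$ over the slow stage approaches $-1$ in all six models. For $b=0$ and small $\gamma$, its long-time mean is also negative. So, for these data and couplings, no model keeps $C_s^2\ge0$, and this test cannot select among them. The ratio $C_s^2$ is not the propagation speed of scalar field perturbations, so its sign does not by itself establish an instability.

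The results also cover general relativity, where $\beta=\eta=\delta=0$. For dust and the Ratra--Peebles potential $V\propto\phi^{-m}$, with $\xi=\Lambda=0$, condition (\ref{tail}) holds for every $b>0$. Every downhill solution then has a finite lifetime, and Case II gives
\begin{equation}
N_*\sim\frac{m\,(1-\ln2)}{6b}\qquad(b\to0).
\end{equation}

\section{Conclusion}
In this paper we replaced the numerical late-time analysis of interacting quintessence in Lyra manifold by proofs, valid for whole classes of fluids and potentials. With viscosity or a positive cosmological constant, the exchange term $3bH\rho_Q$ gives every solution with an increasing field a finite lifetime. At weak coupling the field stops after $(1-\ln2)/(3gb)$ e-folds to leading order, and its EoS parameter follows the universal curve (\ref{profile}) before that. With the term $3bH\dot\phi^2$ and small $\gamma$, the viscous models do reach de Sitter expansion, and the displacement field stays real.

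Some questions remain open. For constant $\Lambda$, we have not decided whether special solutions can climb towards $\phi=0$ forever. The corrections to the lifetime and the behavior of inhomogeneous perturbations are also left for future work.

\end{document}
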